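\documentclass{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{The Error Exponents of Identification Codes\\ at High Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An identification code with $\exp(e^{nR})$ messages has a false-rejection exponent $E_1$ and a false-acceptance exponent $E_2$. Ahlswede and Dueck bounded the optimal tradeoff in 1989, but for noisy channels their bounds meet only as $E_1\to0$. We show that every discrete memoryless channel with positive dispersion satisfies
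$R\le\psi(E)+E-2E_2$
in an open high-rate region, where $E=\min\{E_1,E_2\}$ and $\psi$ is the inverse of the random coding exponent. For singular channels, which include the erasure channels, this bound is achievable, so the tradeoff is determined exactly in that region. For all other channels it is tight up to $O(E^{3/2})$ when $E_1\le E_2$. The Ahlswede--Dueck inner bound is strictly suboptimal. The converse rests on a one-shot lemma which shows that an output distribution can be pinned down by fewer input samples than resolvability requires. As an application, we strengthen the known converse for worst-case $E_\gamma$-resolvability.
\end{abstract}

\begin{IEEEkeywords}
Identification, error exponents, resolvability, list decoding, erasure channel
\end{IEEEkeywords}

\section{Introduction}
In \emph{identification via channels}, introduced by Ahlswede and Dueck \cite{AD}, the receiver only has to test whether one message of its choice was sent. The number of messages can then grow as $\exp(e^{nR})$ for every $R$ below the capacity $C$. The theory of channel resolvability \cite{HV} began as a tool for the converse of this theorem, and the two problems remain closely tied \cite{Hayashi,Watanabe}.

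There are two kinds of error, false rejection and false acceptance, with exponents $E_1$ and $E_2$. Theorem~2 of \cite{AD} shows that the largest rate $R^*(E_1,E_2)$ satisfies, for $E_1>0$ and wherever the left side is positive,
\begin{align}
R_{\sf sp}(E_1)-2E_2\le R^*(E_1,E_2)\le C-2E_2, \label{e_AD}
\end{align}
where $R_{\sf sp}$ is the inverse of the sphere-packing exponent. The gap in \eqref{e_AD} is of order $\sqrt{E_1}$. Explicit codes were given by Verd\'u and Wei \cite{VW}, and exponential bounds based on resolvability by Hayashi \cite{Hayashi}. Ahlswede, Cai and Zhang \cite{ACZ} treated the corner in which false rejection is forbidden and false acceptance merely vanishes. The optimal rate there is the zero-undetected-error capacity, for which no general formula is known. To our knowledge, $R^*$ has not been determined on an open set of exponents for any channel with positive dispersion.

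Liu, Cuff and Verd\'u \cite{LCV} met this problem twice in their study of $E_\gamma$-resolvability. Their converse for the worst-case input is built on the left side of \eqref{e_AD}. They also proposed using resolvability to bound the identification exponents from above, and reported that the resulting bound is weak for discrete memoryless channels (DMCs).

In this paper we determine the high-rate tradeoff exactly for a class of noisy channels, and up to a third-order term for the rest (Theorem~\ref{thm_main}).
\begin{itemize}
\item We prove a converse for every DMC with positive dispersion. It involves the \emph{smaller} of $E_1$ and $E_2$.
\item For singular channels the converse is achievable. For the binary erasure channel with erasure probability $\frac12$ and $E_1\ge E_2$, the exact formula covers all rates above $0.71\,C$ (Example~\ref{ex_bec}).
\item For general channels, codes built on Forney's list decoder \cite{Forney} strictly beat \eqref{e_AD}. They meet the converse up to $O(E_1^{3/2})$ when $E_1\le E_2$.
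\end{itemize}
We do not obtain an exact formula for nonsingular channels or for low rates.

The main difficulty is the converse. The constraint on false acceptance has to be used twice, which explains the term $2E_2$. If both uses are made under a noisier dummy channel, the cost of the change of measure is paid twice, and the bound is not tight. We pay it once. The tool is Lemma~\ref{lem_rep}: when the dummy channel leaves the input uncertain, that uncertainty lowers the number of samples needed to pin down the output distribution. The saving pays for the return to the true channel.

Section~\ref{sec_pre} states the main result. Sections~\ref{sec_ach} and~\ref{sec_conv} prove achievability and the converse. Section~\ref{sec_res} returns to $E_\gamma$-resolvability.

\section{Preliminaries}\label{sec_pre}
Logarithms are natural. The channel $W$ has finite alphabets $\mc X$ and $\mc Y$. Without loss of generality its rows are distinct and every output letter is reachable. We write $QK$ for the output distribution of a random transformation $K$ with input distribution $Q$.

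\subsection{Identification Codes}
\begin{defn}[\cite{AD}]
An $(n,N,\epsilon_1,\epsilon_2)$-ID code consists of distributions $Q_1,\dots,Q_N$ on $\mc X^n$ and sets $\mc D_1,\dots,\mc D_N\subseteq\mc Y^n$ such that, for all $i\ne j$,
\begin{align}
Q_iW^n(\mc D_i^c)\le\epsilon_1,\qquad Q_jW^n(\mc D_i)\le\epsilon_2 .
\end{align}
The triple $(R,E_1,E_2)$ is \emph{achievable} if there is a sequence of such codes with $\liminf\frac1n\log\log N\ge R$ and $\liminf\frac1n\log\frac1{\epsilon_k}\ge E_k$ for $k=1,2$. The supremum of the achievable $R$ is $R^*(E_1,E_2)$.
\end{defn}

\subsection{Exponent Functions}
Gallager's function \cite{Gallager} is
\begin{align}
E_0(\rho):=\max_P\,-\log\sum_y\Big(\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}.
\end{align}
For $E>0$, the inverse of the random coding exponent is
\begin{align}
\psi(E):=\max_{0<\rho\le1}\frac{E_0(\rho)-E}{\rho}. \label{e_psi}
\end{align}
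It is convex, hence continuous, and it equals $R_{\sf sp}(E)$ above the critical rate. Let $\sigma^2$ be the \emph{dispersion}, that is, the least variance of the information density over the capacity-achieving inputs. We use two known facts. For every $P$ and $\rho\ge0$ \cite[Ch.~10]{CK},
\begin{align}
\min_V\{D(V\|W|P)+\rho I(P,V)\}\le E_0(\rho), \label{e_F1}
\end{align}
and as $\rho\to0$ (see \cite{AWmod}),
\begin{align}
E_0(\rho)=\rho C-\tfrac12\rho^2\sigma^2+o(\rho^2).
\end{align}
Suppose that $\sigma^2>0$. Since $E_0(\rho)/\rho$ is non-increasing, there is $c_0>0$ with
\begin{align}
E_0(\rho)/\rho&\le C-c_0\rho,\qquad 0<\rho\le1,\label{e_c0}\\
\psi(E)&=C-\sqrt{2\sigma^2E}+o(\sqrt E). \label{e_psiexp}
\end{align}
In particular, every maximizer in \eqref{e_psi} is $O(\sqrt E)$.

\begin{defn}[\cite{AWsing}]
$W$ is \emph{singular} if $W(y|x)=W(y|x')$ whenever both are positive.
\end{defn}
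Examples are the erasure channels and, more generally, all channels that are deterministic given an i.i.d.\ state observed by the receiver.

\subsection{Main Result}
\begin{thm}\label{thm_main}
Let $W$ be a DMC with $\sigma^2>0$, and write $E:=\min\{E_1,E_2\}$. There is $c>0$, depending only on $W$, such that whenever $0<E_2\le c\min\{1,\sqrt{E_1}\}$,
\begin{align}
R^*(E_1,E_2)\le\psi(E)+E-2E_2. \label{e_main}
\end{align}
Moreover, in this region:
\begin{enumerate}
\item If $W$ is singular, \eqref{e_main} holds with equality.
\item If $E_1\le E_2$, the two sides differ by $O(E^{3/2})$.
\item If $E_2\le E_1$, the two sides differ by at most $E_1$.
\end{enumerate}
\end{thm}

\begin{rem}
By \eqref{e_psiexp}, for every channel with $\sigma^2>0$,
\begin{align}
C-R^*(E_1,E_2)\sim\sqrt{2\sigma^2\min\{E_1,E_2\}}
\end{align}
as the exponents tend to zero with $\max\{E_1,E_2\}=o(\sqrt E)$. The inner bound in \eqref{e_AD} has $E_1$ in place of the minimum. On the diagonal, Theorem~\ref{thm_main} gives
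\begin{align}
R^*(E,E)=\psi(E)-E+O(E^{3/2}),
\end{align}
with no remainder for singular channels, whereas \eqref{e_AD} only places $R^*(E,E)$ between $\psi(E)-2E$ and $C-2E$.
\end{rem}

\section{Achievability}\label{sec_ach}
\subsection{One-shot Achievability Bound}
The following lemma is a form of the random selection argument of \cite{AD}, with arbitrary acceptance regions.

\begin{lem}\label{lem_ach}
Let $(X,\mc B)$ be a random pair consisting of an element of $\mc X^n$ and a subset of $\mc Y^n$. Let $Y\sim W^n(\cdot|X)$, and let $(X_l,\mc B_l)_{l=1}^L$ be independent copies of $(X,\mc B)$, independent of $Y$. If
\begin{align}
\PP[Y\notin\mc B]\le\epsilon_1,\qquad
\PP\Big[Y\in\bigcup_{l=1}^L\mc B_l\Big]\le\epsilon_2,
\end{align}
and $\epsilon_2L\ge1$, then there is an $(n,\lfloor e^{\epsilon_2L}\rfloor,4\epsilon_1,10\epsilon_2)$-ID code.
\end{lem}
\begin{proof}
To an $L$-tuple of pairs associate the equiprobable distribution $Q$ on $X_1,\dots,X_L$ and the set $\mc D=\bigcup_l\mc B_l$. By Markov's inequality, the event
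\begin{align}
\{QW^n(\mc D^c)\le4\epsilon_1,\ P_Y(\mc D)\le4\epsilon_2\}
\end{align}
has probability at least $\frac12$. For each message, independently, draw a tuple conditioned on this event.

Fix $i\ne j$ and $\mc D_i$. Without the conditioning on the tuple of $j$, the quantity $L\,Q_jW^n(\mc D_i)$ is a sum of independent $[0,1]$-valued variables with total mean at most $4\epsilon_2L$. By Chernoff's bound it exceeds $10\epsilon_2L$ with probability at most
$e^{(4(e-1)-10)\epsilon_2L}\le e^{-3\epsilon_2L}$.
The conditioning at most doubles this. A union bound over the ordered pairs leaves a failure probability of at most $2e^{-\epsilon_2L}<1$.
\end{proof}

\subsection{Memoryless Channels}
\begin{thm}\label{thm_ach}
Let $R,E_1,E_2>0$ and $0<\rho\le1$. The triple $(R,E_1,E_2)$ is achievable in each of the following cases.
\begin{enumerate}
\item $W$ is singular and $R+2E_2\le\psi(E)+E$, where $E=\min\{E_1,E_2\}$.
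\item $\displaystyle R+2E_2\le\frac{E_0(\rho)-E_1}{\rho}+\frac{E_1}{1+\rho}$.
\item $E_1\ge E_2$ and $\displaystyle R+2E_2\le\frac{E_0(\rho)-E_2}{\rho}-\frac{E_1-E_2}{1+\rho}$.
\end{enumerate}
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem_ach} with $L=\lceil e^{n(R+E_2)}\rceil$, $\epsilon_1=e^{-nE_1}$ and $\epsilon_2=4e^{-nE_2}$.

1) Choose $\rho$ to attain $\psi:=\psi(E)$, so that $E_0(\rho)=\rho\psi+E$, and choose $P$ to attain $E_0(\rho)$. Let $X\sim P^n$ and $\omega(y):=\PP[W^n(y|X)>0]$. Singularity gives $\EE[\omega(Y)^\rho]=e^{-nE_0(\rho)}$.

If $E_2\le E_1$, let $\mc B$ be the support of $W^n(\cdot|X)$. Then $Y\in\mc B$ always, and the union has probability at most
\begin{align}
\EE\min\{1,L\omega(Y)\}\le L^\rho e^{-nE_0(\rho)}\le2e^{-nE_2}.
\end{align}
If $E_1<E_2$, remove from this set all $y$ with $\omega(y)>e^{-n\psi}$. By Markov's inequality $\PP[Y\notin\mc B]\le e^{-nE_1}$, and the union has probability at most
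\begin{align}
Le^{-n(1-\rho)\psi}e^{-nE_0(\rho)}=Le^{-n(\psi+E_1)}\le2e^{-nE_2}.
\end{align}

For 2) and 3) we use Forney's decoder \cite{Forney}. Put $R':=R+2E_2$, $M:=\lceil e^{nR'}\rceil$ and $s:=\rho/(1+\rho)$. For a codebook $x_1,\dots,x_M$ and $T\in\mathbb R$, let
\begin{align}
\Sigma_k(y)&:=\sum_{l\ne k}W^n(y|x_l),\\
\Lambda_k&:=\{y: W^n(y|x_k)\ge e^{nT}\Sigma_k(y)\},
\end{align}
and define
\begin{align}
u:=\frac1M\sum_kW^n(\Lambda_k^c|x_k),\qquad v:=\frac1M\sum_k\Sigma_k(\Lambda_k).
\end{align}
Then
\begin{align}
u+e^{nT}v&=\frac1M\sum_{k,y}\min\{W^n(y|x_k),e^{nT}\Sigma_k(y)\}\nonumber\\
&\le\frac{e^{nsT}}M\sum_{k,y}W^n(y|x_k)^{1-s}\Big(\sum_{l\ne k}W^n(y|x_l)^{1-s}\Big)^{\rho}.\nonumber
\end{align}
Averaging over i.i.d.\ codebooks and using Jensen's inequality gives a codebook with
\begin{align}
u\le e^{-ng},\quad v\le e^{-n(g+T)},\quad g:=E_0(\rho)-\rho R'-sT.
\end{align}
Let $X=x_k$ with $k$ equiprobable.

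2) Take $T=-E_1$ and $\mc B=\Lambda_k$. The hypothesis says that $g\ge E_1$. Hence $\PP[Y\notin\mc B]=u\le e^{-nE_1}$ and $v\le1$. The union has probability at most $L(1+v)/M\le\epsilon_2$.

3) Take $T=E_1-E_2$, and let $\mc B$ be the complement of $\bigcup_{l\ne k}\Lambda_l$. The hypothesis says that $g\ge E_2$. Hence $\PP[Y\notin\mc B]\le v\le e^{-nE_1}$. If $Y\in\Lambda_k$, then $Y$ is in the union only when the index $k$ is drawn again. So the union has probability at most $u+L/M\le\epsilon_2$.
\end{proof}

\begin{rem}
Part 2) strictly improves the inner bound in \eqref{e_AD} whenever $R_{\sf sp}(E_1)=\psi(E_1)$. The gain arises because only the \emph{average} list size needs to be bounded. The use of erasure decoding in part 3) follows an idea of \cite{ACZ}.
\end{rem}

\section{Converse}\label{sec_conv}
\subsection{One-shot Replica Lemma}
Given a distribution $Q$ and a random transformation $K$, the \emph{replica triple} $(X,Z,X')$ has the distribution
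\begin{align}
\frac{Q(x)K(z|x)\,Q(x')K(z|x')}{QK(z)} .
\end{align}
Thus $X'$ is an independent sample from the posterior of $X$ given $Z$. The next lemma says that in a large family of input distributions, two different members supply replicas for each other.

\begin{lem}[Replica Lemma]\label{lem_rep}
Let $K$ be a random transformation between finite sets $\mc U$ and $\mc Z$, with $|\mc U|\ge2$. Fix $\mc A\subseteq\mc U\times\mc Z\times\mc U$, $0<\theta\le\theta'$, $0<p\le1$ and $M\ge1$. Suppose that
\begin{align}
\Psi(x,z,x'):=\theta^{-1}K(z|x)K(z|x')1_{\mc A}(x,z,x')
\end{align}
satisfies $\sum_z\Psi(x,z,x')\le M$ for all $x,x'$. Let $(Q_i)_{i\in\mc I}$ be distributions on $\mc U$, and put $\mc H_i:=\{z:Q_iK(z)>\theta'\}$. Suppose that the replica triple of each $Q_i$ satisfies
\begin{align}
\PP[(X,Z,X')\in\mc A,\ Q_iK(Z)\ge\theta]-2\PP[Z\in\mc H_i]\ge p. \label{e_hyp}
\end{align}
Let $m:=\lceil8M/p\rceil$ and $r:=\lceil288p^{-2}\log|\mc U|\rceil$. If $|\mc I|\ge16|\mc U|^{mr}/p$, then there are $i\ne j$ such that
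\begin{align}
\nu(x,z,x'):=Q_j(x)Q_i(x')\Psi(x,z,x')1\{z\notin\mc H_i\cup\mc H_j\} \label{e_nu}
\end{align}
has total mass at least $p/4$.
\end{lem}

\begin{rem}
Resolvability needs about $e^{I(X;Z)}$ samples to describe $Q_iK$. The lemma needs about $M$, which in our application is smaller by the Bhattacharyya coefficient of the replicas $X$ and $X'$. The first step of the proof is the pinning argument of \cite{Montanari,RT}, applied to blocks of samples.
\end{rem}

\begin{proof}
Let $J$ be equiprobable on $\mc I$. Given $J$, draw $X$ and $r$ blocks $\mathbf U_1,\dots,\mathbf U_r$ of $m$ samples each, all independently from $Q_J$. By the chain rule, some index $h$ has
\begin{align}
I(X;\mathbf U_h|\mathbf U_1,\dots,\mathbf U_{h-1})\le r^{-1}\log|\mc U|.
\end{align}
Write $F:=(\mathbf U_1,\dots,\mathbf U_{h-1})$ and $\mathbf U=(U_1,\dots,U_m):=\mathbf U_h$. Given $F$, let $(\bar J,\bar X)$ be a copy of $(J,X)$ that is independent of $(J,X,\mathbf U)$. By Pinsker's inequality, for every function $\phi$ with values in $[0,2]$,
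\begin{align}
|\EE\phi(F,\bar X,\mathbf U)-\EE\phi(F,X,\mathbf U)|\le p/12. \label{e_pin}
\end{align}
Also
\begin{align}
\PP[J=\bar J]\le\sum_f\max_iP_{JF}(i,f)\le\frac{|\mc U|^{mr}}{|\mc I|}\le\frac p{16}. \label{e_coll}
\end{align}

Define
\begin{align}
g_i(x,z,x'):=\frac{K(z|x)K(z|x')}{Q_iK(z)}1_{\mc A}(x,z,x')1\{Q_iK(z)\ge\theta\},\nonumber
\end{align}
so that $g_i\le\Psi$, and let $G:=\frac1m\sum_{k,z}g_J(X,z,U_k)$. The first probability in \eqref{e_hyp}, averaged over $J$, equals $\EE G$. Given $(J,X)$, $G$ is an average of $m$ independent variables in $[0,M]$, with mean $\mu\le1$ and variance at most $M/m$. On $\{G>2\}$ we have $G\le2(G-\mu)^2$. Therefore
\begin{align}
\EE[G1\{G>2\}]\le2M/m\le p/4. \label{e_trunc}
\end{align}
Now remove the dependence on the message by setting
\begin{align}
&\varphi_{k,z}(F,X,\mathbf U)\nonumber\\
&\quad:=\EE\big[\tfrac1m g_J(X,z,U_k)1\{G\le2\}\,\big|\,F,X,\mathbf U\big],
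\end{align}
with value $0$ at arguments of probability zero. Then $\sum_{k,z}\varphi_{k,z}\le2$. Writing $\bar\varphi_{k,z}:=\varphi_{k,z}(F,\bar X,\mathbf U)$, we have
\begin{align}
\bar\varphi_{k,z}\le\tfrac1m\Psi(\bar X,z,U_k), \label{e_dom}
\end{align}
and by \eqref{e_pin} and \eqref{e_trunc},
\begin{align}
\EE\sum_{k,z}\bar\varphi_{k,z}\ge\EE G-\frac p4-\frac p{12}. \label{e_mass}
\end{align}

It remains to discard the sets $\mc H_J$ and $\mc H_{\bar J}$. Let $\chi:=\EE[Q_JK(\mc H_J)]$ and $\zeta(z):=\PP[z\in\mc H_J|F,\mathbf U]$. Since $J$ and $\bar X$ are independent given $(F,\mathbf U)$,
\begin{align}
&\EE\sum_{k,z}\bar\varphi_{k,z}1\{z\in\mc H_J\}
=\EE\sum_{k,z}\bar\varphi_{k,z}\,\zeta(z)\nonumber\\
&\quad\le\frac p{12}+\frac1m\EE\sum_{k,z}g_J(X,z,U_k)\zeta(z)\label{e_h1}\\
&\quad\le\frac p{12}+\frac1m\EE\sum_{k,z}K(z|U_k)\zeta(z)=\frac p{12}+\chi,\label{e_h2}
\end{align}
where \eqref{e_h1} uses \eqref{e_pin}, and \eqref{e_h2} uses $\sum_xQ_i(x)g_i(x,z,x')\le K(z|x')$.

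The same bound holds with $\mc H_{\bar J}$ in place of $\mc H_J$. Indeed, $\bar J$ and $\mathbf U$ are independent given $(F,\bar X)$, so we may use $\PP[z\in\mc H_J|F,X]$ in place of $\zeta(z)$, together with $\sum_{x'}Q_i(x')g_i(x,z,x')\le K(z|x)$.

By \eqref{e_hyp}, $\EE G-2\chi\ge p$. Combining this with \eqref{e_coll}, \eqref{e_mass} and the last two bounds,
\begin{align}
\EE\sum_{k,z}\bar\varphi_{k,z}1\{J\ne\bar J,\ z\notin\mc H_J\cup\mc H_{\bar J}\}
\ge p-\frac p4-\frac p4-\frac p8 .\nonumber
\end{align}
Given $(J,\bar J)=(i,j)$, the variables $\bar X$ and $U_k$ are independent with distributions $Q_j$ and $Q_i$. By \eqref{e_dom}, the left side is therefore at most the largest mass of \eqref{e_nu} over $i\ne j$.
\end{proof}

\subsection{Converse for Constant Composition Codes}
Define
\begin{align}
b&:=\min_{x\ne x'}\,-\log\sum_y\sqrt{W(y|x)W(y|x')},\\
\ell&:=\max_{x,y:\,W(y|x)>0}\,-\log W(y|x).
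\end{align}
Here $b>0$ because the rows are distinct. We assume $b<\infty$, which holds when $\sigma^2>0$.

\begin{prop}\label{prop_cc}
Let $R,E_1,E_2>0$. Suppose that for infinitely many $n$ there is an $(n,N,e^{-nE_1},e^{-nE_2})$-ID code with $\log N\ge e^{nR}$, whose input sequences all have the same type $P_n$, with $P_n\to P$, and such that
\begin{align}
W^n(\mc D_i^c|x)\le e^{-nE_1}\quad\text{whenever }Q_i(x)>0. \label{e_max}
\end{align}
Let $V$ be a channel with $V\le e^\lambda W$ entrywise, where $0\le\lambda<b$, and with $D(V\|W|P)<\min\{E_1,E_2\}$. Put
\begin{align}
\kappa:=\frac{2E_2}R,\qquad\xi:=\frac{\lambda+\kappa\ell}{(1-\kappa)(b-\lambda)}. \label{e_xi}
\end{align}
If $\kappa<1$, $\xi\le1$ and $\xi E_2<E_1$, then
\begin{align}
R+2E_2\le I(P,V)+D(V\|W|P). \label{e_cc}
\end{align}
\end{prop}

\begin{proof}
Write $I:=I(P,V)$, $D:=D(V\|W|P)$ and $H:=\sum_xP(x)H(V(\cdot|x))$. Suppose that \eqref{e_cc} fails. Then $I<(1+\kappa)R$, so
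\begin{align}
(1-\kappa)I<R. \label{e_kappa}
\end{align}
Fix $0<a_0<R+E_2$, then a sufficiently small $\eta>0$, and let $n$ be large. An event is called \emph{negligible} if its probability is exponentially small, uniformly over the messages. The constants in $O(\eta)$ depend only on $W$.

For a message $i$, let $(X,Z,X')$ be the replica triple of $Q_i$ and $V^n$. Write $q_i$ for the distribution of $Z$, and also for its marginals and conditionals. Independently, order the coordinates uniformly at random, and let $S_k$ be the set of the first $k$.

By Hoeffding's inequalities for sampling with and without replacement \cite{Hoeffding}, outside a negligible event the joint composition of $(X,Z)$ on every $S_k$ is within an arbitrarily small multiple of $n$ of $k\,P\times V$. The same is true of $(X',Z)$. So, outside a negligible event, both pairs satisfy the following for every $S$ of the form $S_k$ or $S_k^c$:
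\begin{itemize}
\item[T1:] $\big|\sum_{l\in S}\log V(z_l|x_l)+|S|H\big|\le n\eta$.
\item[T2:] $z_S$ lies in a set, determined by $S$, of at most $e^{|S|(H+I)+n\eta}$ sequences.
\item[T3:] $V^n(z|x)\le e^{n(D+\eta)}W^n(z|x)$.
\end{itemize}

Call the message $i$ \emph{concentrated} if
\begin{align}
\PP\big[q_i(Z)\ge e^{-n(H+a_0)}\big]\ge\tfrac14 .
\end{align}
Steps 1--4 show that fewer than half of the messages are concentrated. Suppose the contrary.

\emph{Step 1: Choosing a level.}
For a concentrated message $i$, let
\begin{align}
p_h:=\PP\big[q_i(Z)\ge e^{-n(H+a_0-h\eta)}\big],\qquad h=0,1,\dots
\end{align}
and let $h_0:=\lceil a_0/\eta\rceil+2$. By Markov's inequality, $\PP[q_i(Z)\ge e^{n\eta}V^n(Z|X)]\le e^{-n\eta}$. Together with T1, this shows that $p_{h_0}$ is exponentially small. So there is $h<h_0$ with
\begin{align}
p_h\ge\tfrac14n^{-4h},\qquad p_{h+1}<n^{-4}p_h .
\end{align}
Put $a:=a_0-h\eta$. Let $\mc L$ and $\mc L'$ be the events whose probabilities are $p_h$ and $p_{h+1}$.

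\emph{Step 2: Revealing part of the output.}
Let $nw$ be the Hamming distance between $X$ and $X'$, and define
\begin{align}
\beta&:=(1-\kappa)(b-\lambda)w,\\
\gamma&:=[a-\beta-R+(b+2)\eta]^+,\label{e_gamma}\\
\gamma_k&:=-\tfrac1n\log q_i(Z_{S_k})-\tfrac knH .
\end{align}
Let $k_0:=\lceil\kappa n\rceil$. Outside a negligible event, the following hold.
\begin{itemize}
\item $\gamma_k-\gamma_{k-1}\le\eta$ for every $k$. This is because, given the earlier letters, a letter of conditional probability below $e^{-n\eta}$ occurs with probability at most $|\mc Y|e^{-n\eta}$.
\item $q_i(Z_{S_{k_0}^c}|Z_{S_{k_0}})\ge e^{-(n-k_0)(H+I)-2n\eta}$, by T2.
\item $X$ and $X'$ differ in at most $n(\kappa w+\eta)$ positions of $S_{k_0}$, by Hoeffding's inequality.
\end{itemize}
Let $\mc G$ be the event that $\mc L\setminus\mc L'$ occurs and none of the negligible events so far does. Then $\PP[\mc G]\ge p_h/2$. On $\mc G$, the second property and \eqref{e_kappa} give
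\begin{align}
\gamma_{k_0}\ge a-(1-\kappa)I-3\eta\ge a-R+(b+2)\eta .
\end{align}
Since $\gamma_0=0$, there is a first $k\le k_0$ with $\gamma_k\ge\gamma$, and it satisfies
\begin{align}
\gamma\le\gamma_k\le\gamma+\eta. \label{e_window}
\end{align}
Note that $k=0$ when $\gamma=0$.

The pair $(w,k)$ takes at most $(n+1)^2$ values. Fix its most likely value on $\mc G$, and let $\mc G'\subseteq\mc G$ be the event that it takes this value. Then
\begin{align}
\PP[\mc G']-2\PP[\mc L']\ge n^{-3}p_h\ge p:=n^{-4h_0}. \label{e_gap}
\end{align}
Hence there are an ordering of the coordinates and a value $t$ of $Z_S$, where $S:=S_k$, conditioned on which the left side of \eqref{e_gap} is still at least $p$. In particular $t$ satisfies \eqref{e_window}.

\emph{Step 3: Applying the replica lemma.}
The tuple $(a,w,S,t)$ takes $e^{O(n)}$ values. So it is shared by a set $\mc I$ of at least $\exp(e^{nR}-O(n))$ concentrated messages. For $i\in\mc I$ let
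\begin{align}
Q_i^t(x):=\frac{Q_i(x)\prod_{l\in S}V(t_l|x_l)}{q_i(t)},
\end{align}
and let $K(z|x):=\prod_{l\notin S}V(z_l|x_l)$ for $z\in\mc Y^{S^c}$. The replica triple of $Q_i^t$ and $K$ has the distribution of $(X,Z_{S^c},X')$ given $Z_S=t$.

Let $\mc A$ consist of the triples $(x,z,x')$ with the following properties. The sequences $x$ and $x'$ differ in $nw$ positions, at most $n(\kappa w+\eta)$ of which are in $S$. Each of them, paired with the output $(t,z)$, satisfies T3, and satisfies T1 on $S$ and on $S^c$. Put
\begin{align}
\theta:=e^{-(n-k)H-n(a-\gamma)},\qquad\theta':=\theta e^{2n\eta}.
\end{align}
We have $Q_i^tK(z)=q_i(t,z)/q_i(t)$. By \eqref{e_window}, $\mc L$ implies $Q_i^tK\ge\theta$, and $Q_i^tK>\theta'$ implies $\mc L'$. So \eqref{e_hyp} holds.

For distinct letters, $\sum_y\sqrt{V(y|x)V(y|x')}\le e^{\lambda-b}$. On $\mc A$, T1 gives $\sqrt{K(z|x)K(z|x')}\le e^{-(n-k)H+n\eta}$, and at least $n((1-\kappa)w-\eta)$ differences lie outside $S$. Therefore
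\begin{align}
\sum_z\Psi(x,z,x')\le e^{n(a-\gamma-\beta+(b+1)\eta)}\le e^{n(R-\eta)}=:M,
\end{align}
by \eqref{e_gamma}. Since $1/p$ is polynomial in $n$, the set $\mc I$ is large enough for Lemma~\ref{lem_rep}. We obtain $i\ne j$ and a measure $\nu$ on $\mc A$ of mass at least $p/4$. By \eqref{e_nu}, its marginals satisfy
\begin{align}
\nu(x',z)&\le e^{2n\eta}\,Q_i^t(x')K(z|x'),\label{e_m1}\\
\nu(x,z)&\le e^{n(\gamma+4\eta)}\,Q_j(x)K(z|x).\label{e_m2}
\end{align}
In \eqref{e_m2} we also used $Q_j^t(x)\le e^{n(\gamma+2\eta)}Q_j(x)$, which holds on $\mc A$ by T1 and \eqref{e_window}.

\emph{Step 4: Returning to the true channel.}
If $\gamma=0$, then $S$ is empty and $K=V^n$. Split $\nu$ according to whether $z\in\mc D_i$. Then T3, \eqref{e_max}, \eqref{e_m1} and \eqref{e_m2} give
\begin{align}
p/4\le e^{n(D+O(\eta))}\big(e^{-nE_1}+e^{-nE_2}\big),
\end{align}
which is impossible because $D<\min\{E_1,E_2\}$.

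Suppose now that $\gamma>0$. Since $V\le e^\lambda W$, we can define a random transformation
\begin{align}
\Gamma(y|x,z):=e^{-\lambda}1\{y=z\}+W(y|x)-e^{-\lambda}V(y|x)
\end{align}
on single letters. It satisfies $\sum_zV(z|x)\Gamma(y|x,z)=W(y|x)$ and $\Gamma(z|x,z)\ge e^{-\lambda}$. Extend $\nu$ by generating $y\in\mc Y^n$ from $(x,z,x')$, independently across positions:
\begin{itemize}
\item If $x_l=x'_l$, draw $y_l$ from $\Gamma(\cdot|x_l,z_l)$ when $l\notin S$, and from $W(\cdot|x_l)$ when $l\in S$.
\item If $x_l\ne x'_l$, put $y_l=z_l$ when $l\notin S$, and $y_l=t_l$ when $l\in S$.
\end{itemize}
On $\mc A$ we have $W(t_l|x_l)\ge e^{-\ell}$ for $l\in S$. Also $(\lambda+\kappa\ell)w=\xi\beta$. So the conditional probability of $y$ is at most
\begin{align}
e^{n(\xi\beta+\ell\eta)}\prod_{l\notin S}\Gamma(y_l|x_l,z_l)\prod_{l\in S}W(y_l|x_l),
\end{align}
and the same bound holds with $x'$ in place of $x$. Summing over $z$ and using \eqref{e_m1} and \eqref{e_m2},
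\begin{align}
\nu(x',y)&\le e^{n(\xi\beta+O(\eta))}Q_i^t(x')W^n(y|x'),\\
\nu(x,y)&\le e^{n(\gamma+\xi\beta+O(\eta))}Q_j(x)W^n(y|x).
\end{align}
Splitting according to whether $y\in\mc D_i$ now gives
\begin{align}
p/4\le e^{-n(E_1-\xi\beta-O(\eta))}+e^{-n(E_2-\gamma-\xi\beta-O(\eta))}. \label{e_two}
\end{align}
Because $\gamma>0$, \eqref{e_gamma} yields $\gamma+\beta\le a_0-R+O(\eta)$, and $a_0-R<E_2$. Hence the first exponent in \eqref{e_two} is at least $E_1-\xi E_2-O(\eta)$. As $\xi\le1$, the second is at least $R+E_2-a_0-O(\eta)$. Both are positive, so \eqref{e_two} is impossible.

\emph{Step 5: Volume bound.}
At least $N/2$ messages are not concentrated. Let $\bar Q$ be the average of their input distributions, and define
\begin{align}
\Omega(z):=\sum_x\bar Q(x)V^n(z|x)1\{(x,z)\text{ satisfies T3}\}.
\end{align}
Then $\bar QW^n\ge e^{-n(D+\eta)}\Omega$. Choose $i$ equiprobably among these messages and let $Z\sim q_i$. By T2 and T3, the event $\Omega(Z)<e^{-n(H+I+2\eta)}$ has exponentially small probability. By T3 and \eqref{e_max}, so does the event $Z\notin\mc D_i$.

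Therefore some message $i$ has a set $\mc E\subseteq\mc D_i$ with $q_i(\mc E)\ge\frac12$, on which
\begin{align}
q_i(z)<e^{-n(H+a_0)},\qquad\bar QW^n(z)\ge e^{-n(H+I+D+3\eta)}.
\end{align}
The first inequality forces $|\mc E|\ge\frac12e^{n(H+a_0)}$. Hence
\begin{align}
\tfrac12e^{-n(I+D-a_0+3\eta)}\le\bar QW^n(\mc D_i)\le e^{-nE_2}+2/N .
\end{align}
It follows that $a_0+E_2\le I+D+3\eta$. Letting $\eta\downarrow0$ and then $a_0\uparrow R+E_2$ gives \eqref{e_cc}, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
Parts 1)--3) follow from \eqref{e_main} and the corresponding parts of Theorem~\ref{thm_ach}. In parts 2) and 3), take $\rho$ to attain $\psi(E)$. In part 2) the gap is then $\rho E/(1+\rho)=O(E^{3/2})$.

To prove \eqref{e_main}, suppose that an achievable triple violates it. By continuity it still does so after $(R,E_1,E_2)$ is replaced by $(\tau R,\tau^2E_1,\tau E_2)$ with $\tau<1$ close to $1$. The new exponents remain in the stated region, and we keep the old names for them.

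Condition each $Q_i$ on the inputs whose rejection probability is at most $2\epsilon_1$, and then on the most likely type among those. This multiplies $\epsilon_2$ by at most $2(n+1)^{|\mc X|}$. Keep only the messages with the most common type, and pass to a subsequence along which the types converge to some $P$. The resulting codes satisfy the hypotheses of Proposition~\ref{prop_cc}.

By \eqref{e_psiexp}, if $c$ is small then $\psi(E)\ge C-A_0\sqrt E$ for a constant $A_0$, and $R\ge C/2$. Thus $\kappa\le4E_2/C$. Put $\rho_0:=(A_0+1)\sqrt E/c_0$, which is at most $1$. Let $\pi$ be the capacity-achieving output distribution, which is positive on $\mc Y$, and let $\Lambda:=\ell+\log(2/\min_y\pi(y))$.

For every $\lambda\le\Lambda\rho_0$, the quantity \eqref{e_xi} satisfies $\xi\le A_1(\sqrt E+E_2)$, where $A_1$ depends only on $W$. For small $c$ this gives $\xi<1$. It also gives $\xi E_2<E_1$. This is immediate if $E_2\le E_1$, and otherwise $\xi E_2\le A_1c(1+c)E_1$. So Proposition~\ref{prop_cc} applies to every $V$ with
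\begin{align}
V\le e^{\Lambda\rho_0}W,\qquad D(V\|W|P)<E. \label{e_adm}
\end{align}

Taking $V=W$ gives $I(P,W)>\psi(E)$. Hence
\begin{align}
D(PW\|\pi)\le C-I(P,W)\le A_0\sqrt E. \label{e_near}
\end{align}
For $0\le\rho\le\rho_0$, let $V_\rho$ attain the minimum in \eqref{e_F1}. By strict convexity it is unique on the support of $P$. So $D_\rho:=D(V_\rho\|W|P)$ is continuous in $\rho$, with $D_0=0$.

Suppose that $D_\rho<E$. By \eqref{e_near} and Pinsker's inequality, $q:=PV_\rho$ satisfies $q\ge\pi/2$ when $c$ is small. Since $I(P,V)\le D(V\|q|P)$ with equality at $V_\rho$, the channel $V_\rho$ also minimizes $D(V\|W|P)+\rho D(V\|q|P)$. Therefore, with $s=\rho/(1+\rho)$,
\begin{align}
V_\rho(y|x)=\frac{W(y|x)^{1-s}q(y)^s}{\sum_{y'}W(y'|x)^{1-s}q(y')^s}
\end{align}
on the support of $P$, and we use this formula for the other inputs as well. The numerator is at most $e^{s\ell}W(y|x)$, and the denominator is at least $(\min_yq(y))^s$. So $V_\rho$ satisfies \eqref{e_adm}. By \eqref{e_cc} and \eqref{e_F1},
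\begin{align}
R+2E_2\le\frac{E_0(\rho)-D_\rho}\rho+D_\rho \label{e_last}
\end{align}
whenever $0<\rho\le\rho_0$ and $D_\rho<E$.

If $D_{\rho_0}<E$, then \eqref{e_last} and \eqref{e_c0} give
\begin{align}
R+2E_2\le C-c_0\rho_0+E\le\psi(E)+E.
\end{align}
Otherwise every $E'\in(0,E)$ equals some $D_\rho$, and \eqref{e_last} gives $R+2E_2\le\psi(E')+E'$. Letting $E'\uparrow E$, we contradict the choice of the triple in both cases. \hfill$\square$

\medskip
Proposition~\ref{prop_cc} also yields explicit regions.

\begin{ex}\label{ex_bec}
Let $W$ be the binary erasure channel with erasure probability $\frac12$. For $0<E_2\le0.025$ and $E_1\ge E_2$,
\begin{align}
R^*(E_1,E_2)=(1-t)\log2-E_2, \label{e_bec}
\end{align}
where $t>\frac12$ solves $d(t\|\frac12)=E_2$ and $d$ is the binary divergence. These rates cover the interval $(0.71\,C,\,C)$.
\end{ex}
\begin{proof}
Here $t<0.612<\frac23$, so $\psi(E_2)=(1-t)\log2$, and Theorem~\ref{thm_ach} gives achievability. For the converse, reduce to constant composition as above. Take $V$ to be the erasure channel with erasure probability slightly below $t$. We have $b=\ell=\log2$ and $\lambda<0.203$. A rate exceeding \eqref{e_bec} has $R>0.243$, so $\kappa<0.206$ and $\xi<0.9$. Proposition~\ref{prop_cc} applies, and $I(P,V)\le I(\mathrm{uniform},V)$ for every $P$.
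\end{proof}

\section{Application to Worst-case $E_\gamma$-Resolvability}\label{sec_res}
Recall that $E_\gamma(P\|Q)=\max_{\mc A}\{P(\mc A)-\gamma Q(\mc A)\}$. Following \cite{LCV}, let $S_\epsilon(G)$ be the least rate with the following property. For every sequence of input distributions $Q^{(n)}$ there are codebooks of at most that rate whose output distributions $P^{(n)}$ satisfy $E_{\gamma_n}(P^{(n)}\|Q^{(n)}W^n)\le\epsilon$, where $\limsup\frac1n\log\gamma_n\le G$.

Section~IV-D of \cite{LCV} shows that $S_\epsilon(G)\ge R_{\sf sp}(G)-2G$ for $\epsilon<\frac12$. We raise this bound at high rates and remove the restriction on $\epsilon$.

\begin{cor}\label{cor_res}
For every DMC, $0<\epsilon<1$ and $G>0$,
\begin{align}
S_\epsilon(G)\ge\max_{0<\rho\le1}\Big\{\frac{E_0(\rho)-G}\rho+\frac G{1+\rho}\Big\}-2G .
\end{align}
If $W$ is singular, then $S_\epsilon(G)\ge\psi(G)-G$.
\end{cor}
\begin{proof}
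By Theorem~\ref{thm_ach} and continuity, it suffices to show that $S_\epsilon(G)\ge R$ whenever $(R,E,E)$ is achievable and $E>G$. Suppose that $S_\epsilon(G)<R'<R$, and fix $G<G'<E$. For all large $n$, every input distribution is approximated within $\epsilon$ in $E_{\exp(nG')}$ by a codebook of size at most $e^{nR'}$. Otherwise the exceptions would form a sequence violating the definition of $S_\epsilon(G)$.

There are only $\exp(O(ne^{nR'}))$ such codebooks. So for a fixed integer $k>1/(1-\epsilon)$, some $k$ messages of the ID code share a codebook, with output distribution $P^{(n)}$. Among these messages, the sets $\mc D_i\setminus\bigcup_{j\ne i}\mc D_j$ are disjoint. The complement of the $i$th set has probability at most $ke^{-nE+o(n)}$ under $Q_iW^n$, and hence at most $\epsilon+o(1)$ under $P^{(n)}$. Thus $k(1-\epsilon-o(1))\le1$, a contradiction.
\end{proof}

By Theorem~\ref{thm_main}, for small $G$ no identification code can push this argument beyond $\psi(G)-G$. So Corollary~\ref{cor_res} is the best bound of its kind for singular channels, and it is within $O(G^{3/2})$ of the best for the others.

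\section{Conclusion and Future Work}
At high rates, the cost of reliability in identification is governed by the smaller of the two exponents. For singular channels the optimal rate is exactly $\psi(E)+E-2E_2$. The converse uses a description of output distributions that is cheaper than resolvability whenever the channel leaves the input uncertain.

Three problems remain open. For nonsingular channels we have not closed the gaps in parts 2) and 3) of Theorem~\ref{thm_main}. By Theorem~\ref{thm_ach}, improving the converse there would also constrain Forney's list and erasure exponents. Our converse does not reach low rates, because the revealed set $S$ must be a small fraction of the block. Finally, the worst-case function $S_\epsilon(G)$ itself is still unknown for general channels.

\end{document}
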